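\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\paragraph}[1]{\par\medskip\emph{#1.}\ }

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Constant-time Linear Programming]{Constant-time Linear Programming:\\ packing, covering, domination}
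\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant in the exponent, the number of queries needed to estimate the value of a bounded-degree packing or covering linear program of size $n$ to within $\eps n$.
It is $2^{\Theta(1/\eps)}$ for large $n$, and $\min\{n,2^{1/\eps}\}^{\Theta(1)}$ in general.
The lower bound applies to adaptive randomized algorithms.
It already holds for fractional matchings in $3$-uniform hypergraphs of maximum degree $3$, and for fractional domination in graphs of maximum degree $3$.
For sparse least squares over a box the answer is $2^{\Theta(1/\sqrt{\eps})}$.
Thus, for these problems, no algorithm improves more than polynomially on simulating a first-order method in a ball.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $H=(V,E)$ be a hypergraph on $n$ vertices, in which every edge has at most $d$ vertices and every vertex lies in at most $d$ edges.
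Its \emph{fractional matching number} is
\[
\nu^*(H):=\max\Big\{\sum_{h\in E}x_h \;:\; x\geq 0,\quad \sum_{h\ni w}x_h\leq 1\ \text{ for all } w\in V\Big\}.
\]
By duality, this is also the least total weight of a \emph{fractional cover}, that is, of a function $y\colon V\to[0,\infty)$ with $\sum_{w\in h}y_w\geq 1$ for all $h\in E$.
These two programs are the standard relaxations of set packing and set cover.

The number $\nu^*(H)$ can be estimated to within $\eps n$ by inspecting a part of $H$ whose size depends only on $d$ and $\eps$.
This size is exponential in a power of $1/\eps$ in all general algorithms known to us.
We ask what the true dependence on $\eps$ is when $d$ is fixed.

\paragraph{Constant-time algorithms}
Parnas and Ron~\cite{PR07} observed that a distributed algorithm with $T$ rounds gives an estimator with $d^{O(T)}$ queries per sampled vertex: one explores a ball around the vertex and simulates the algorithm there.
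For packing and covering programs, Kuhn, Moscibroda, and Wattenhofer~\cite{KMW06} achieve a number of rounds polynomial in $1/\eps$.
The resulting estimator underlies Yoshida's constant-time algorithms for constraint satisfaction~\cite{Yos11}.
For matchings in graphs, constant-time estimators were found by Nguyen and Onak~\cite{NO08} and improved by Yoshida, Yamamoto, and Ito~\cite{YYI09}.
Cohen and Roghani~\cite{CR26} recently reached the degree dependence $d^{O(1/\eps)}$ for bipartite graphs.

\paragraph{Lower bounds}
Whether $\operatorname{poly}(d/\eps)$ queries suffice for matchings was asked in~\cite{Sub39}.
Behnezhad, Roghani, and Rubinstein~\cite{BRR23}, in the work closest to ours, showed that $d^{\Omega(1/\eps)}$ queries are necessary whenever $\eps\leq 0.01$ and $\log^4 n\leq d\leq n^{\eps}$.
This does not determine the dependence on $\eps$ at a fixed degree.
Indeed, their hypothesis forces $d\geq\eps^{-4}$, and lowering the degree by splitting vertices divides the accuracy by about $d$.
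Even if their bound is read as uniform in $\eps$, this route gives at most $\exp(O(\eps^{-1/5}\log(1/\eps)))$ at constant degree.

Exponential query bounds are also known for two linear-algebraic tasks.
One is the estimation of spectral densities; see~\cite{CKSV18,JMSS23,PWYY26,LLY26}.
The other is the computation of a prescribed entry of the solution to a linear system, or of a function of a matrix; see~\cite{AKP19,MS24}.
A prescribed entry may be atypical, whereas a lower bound for additive error $\eps n$ needs a difficulty which is spread over the whole input.

\medskip

The paper has two parts. The first collects upper bounds which follow from known methods. The second proves that they are optimal.

\subsection{First-order methods}
The extragradient method~\cite{Kor76,Nem04} reaches error $\eps n$ in $O(d/\eps)$ iterations, and each iteration is local.
Together with the simulation of~\cite{PR07}, it gives an estimator with $d^{O(d/\eps)}$ queries.
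For least squares, an accelerated gradient method needs only $O(1/\sqrt\eps)$ iterations.
We give the details in \S\ref{s:Upper}, and claim no novelty for them.

\subsection{Main results}
Algorithms are randomized and adaptive, and must succeed with probability $2/3$.
Only their queries are counted; see \S\ref{s:Model}.
In the next three statements, $n$ is larger than a constant and $\eps$ is smaller than a constant.
No relation between $n$ and $\eps$ is assumed.

\subsubsection{Packing and covering}

\begin{theorem}[See Prop.~\ref{p:Upper} and Thm.~\ref{t:Lower}]\label{t:IntroM}
Fix $d\geq 3$. The query complexity of estimating $\nu^*(H)$ to within $\eps n$ is
\[
\min\{n,\,2^{1/\eps}\}^{\Theta(1)}.
\]
The lower bound holds for $3$-uniform hypergraphs of maximum degree $3$.
\end{theorem}

In particular, $n^{o(1)}$ queries suffice if and only if $\eps\log n\to\infty$.

\subsubsection{Domination}
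The \emph{fractional domination number} $\gamma^*(G)$ of a graph $G$ is the least total weight of a non-negative function on the vertices which gives weight at least $1$ to every closed neighbourhood.

\begin{theorem}[See Prop.~\ref{p:Upper} and Thm.~\ref{t:Lower}]\label{t:IntroD}
Fix $d\geq 3$. On $n$-vertex graphs of maximum degree at most $d$, the query complexity of estimating $\gamma^*(G)$ to within $\eps n$ is $\min\{n,2^{1/\eps}\}^{\Theta(1)}$.
\end{theorem}

The condition $d\geq 3$ is necessary, since for $d=2$ balls have linear size.

\subsubsection{Regression}

\begin{theorem}[See Prop.~\ref{p:Upper} and Thm.~\ref{t:Lower}]\label{t:IntroR}
Let $p\in\{1,2\}$. For $b\in\{0,1\}^n$ and integer $n\times n$ matrices $A$ with absolute row and column sums at most $6$, the query complexity of estimating
\[
\min_{\xi\in[-1,1]^n}\norm{A\xi-b}_p^p
\]
to within $\eps n$ is $\min\{n,2^{\eps^{-1/p}}\}^{\Theta(1)}$.
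\end{theorem}

\subsubsection{Indistinguishability}
All the lower bounds come from one random linear system, whose equations and unknowns occupy alternate layers.
Consecutive layers are joined by three random perfect matchings with hidden colours $1,2,3$ and weights $+1,+1,-1$.
These weights add up to $1$, so that a sign prescribed on the first layer is transmitted to the last one without loss.
A single sign $\theta$ on the last layer then decides whether the system is solvable or far from solvable.

An algorithm sees only a forest, with the weights masked by random signs.
We compare the two values of $\theta$ by counting the colourings which explain what it has seen.
Exchanging the colours $2$ and $3$ along suitable paths reverses $\theta$, unless the colouring links the first layer to the last.
Exchanging the colours $1$ and $2$ changes nothing that can be observed, and this freedom makes links exponentially rare.
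The count is valid for each forest separately, so adaptivity needs no further treatment.

\subsubsection{Limitations}
We do not determine the constants in the exponents or their dependence on $d$.
Our hypergraphs use edges of size $3$ in an essential way, and we prove no lower bound for matchings in graphs.

\section{Estimation problems and queries}\label{s:Model}

We write $[n]:=\{1,\dots,n\}$. The symbol $\norm{\cdot}$ denotes the Euclidean norm and the corresponding operator norm.
The access model is the bounded-degree model of Goldreich and Ron~\cite{GR02}.
We let one query return a whole neighbourhood, which changes query counts only by constant factors.

\begin{definition}[The problems]\label{d:Problems}
Let $d\geq 3$ and $p\in\{1,2\}$.
\begin{itemize}
\item[$(M_d)$] The input is a hypergraph $H$ on $[n]$ with non-empty edges of size at most $d$ and degrees at most $d$.
A query $w\in[n]$ returns the edges containing $w$. The value is $\nu^*(H)$.
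\item[$(D_d)$] The input is a graph $G$ on $[n]$ with degrees at most $d$.
A query $w\in[n]$ returns the neighbours of $w$. The value is $\gamma^*(G)$.
\item[$(R_p)$] The input is a pair $(A,b)$ as in Theorem~\ref{t:IntroR}.
A query $i\in[n]$ returns $b_i$ and the $i$-th row and column of $A$. The value is $\min_{\xi\in[-1,1]^n}\norm{A\xi-b}_p^p$.
\end{itemize}
\end{definition}

\begin{definition}[Query complexity]
For each of these problems $P$, let $Q_P(n,\eps)$ be the least $q$ with the following property.
Some randomized adaptive algorithm, making at most $q$ queries, returns on every input a number within $\eps n$ of the value with probability at least $2/3$.
\end{definition}

Since $n$ queries reveal the input, $Q_P(n,\eps)\leq n$.

\section{Upper bounds}\label{s:Upper}

\subsection{The extragradient method}
Let $X\subset[-1,1]^m$ and $Y\subset[-1,1]^n$ be products of closed intervals containing $0$.
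Let $B$ be an $n\times m$ matrix with $\norm{B}\leq d$, let $c\in\R^m$ and $b\in\R^n$, and set
\[
L(x,y):=\ip{c}{x}+\ip{b-Bx}{y},\qquad g(x):=\min_{y\in Y}L(x,y),\qquad \Phi(x,y):=(B^{\top}y-c,\;b-Bx).
\]
Denote by $\Pi$ the projection onto $X\times Y$, which acts coordinatewise. Starting from $z_0:=0$, define
\[
w_t=(x_t,y_t):=\Pi\big(z_t-d^{-1}\Phi(z_t)\big),\qquad z_{t+1}:=\Pi\big(z_t-d^{-1}\Phi(w_t)\big).
\]
Let $(\bar x,\bar y)$ be the average of $w_0,\dots,w_{T-1}$.

\begin{lemma}[Nemirovski~\cite{Nem04}]\label{l:EG}
If $x^*$ maximizes $g$ on $X$, then
\[
0\leq g(x^*)-g(\bar x)\leq \frac{d\,(\norm{x^*}^2+n)}{2T}.
\]
\end{lemma}

\begin{proof}
Fix $y\in Y$ and put $z:=(x^*,y)$. The variational inequality for $\Pi$ gives the first two lines below, and the third holds because $\Phi$ is $d$-Lipschitz:
\begin{align*}
\tfrac2d\ip{\Phi(w_t)}{z_{t+1}-z}&\leq\norm{z_t-z}^2-\norm{z_{t+1}-z}^2-\norm{z_{t+1}-z_t}^2,\\
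\tfrac2d\ip{\Phi(z_t)}{w_t-z_{t+1}}&\leq\norm{z_{t+1}-z_t}^2-\norm{w_t-z_{t+1}}^2-\norm{w_t-z_t}^2,\\
\tfrac2d\ip{\Phi(w_t)-\Phi(z_t)}{w_t-z_{t+1}}&\leq\norm{w_t-z_t}^2+\norm{w_t-z_{t+1}}^2.
\end{align*}
The left-hand sides add up to $\frac2d\ip{\Phi(w_t)}{w_t-z}=\frac2d\big(L(x^*,y_t)-L(x_t,y)\big)$.
Summing over $t$, we get $L(x^*,\bar y)-L(\bar x,y)\leq d\norm{z}^2/(2T)$.
Now choose $y$ with $L(\bar x,y)=g(\bar x)$, and use $L(x^*,\bar y)\geq g(x^*)$.
\end{proof}

\subsection{Local simulation}

\begin{proposition}\label{p:Upper}
Let $\eps\in(0,1)$. Then $Q_P(n,\eps)$ is at most
\begin{enumerate}[$(i)$]
\item $d^{O(d/\eps)}$ for $P=M_d$ and $P=D_d$;
\item $2^{O(\eps^{-1/p})}$ for $P=R_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Proof of $(i)$.}
For $M_d$, let $B$ be the vertex--edge incidence matrix. Its row and column sums are at most $d$, so $\norm B\leq d$.
Take $X:=[0,1]^E$, $Y:=[0,1]^V$, and all entries of $b$ and $c$ equal to $1$. Then
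\[
g(x)=\sum_{w\in V}g_w(x),\qquad g_w(x):=\sum_{h\ni w}\frac{x_h}{|h|}-\Big(\sum_{h\ni w}x_h-1\Big)_+\in[-d,d].
\]
An overload at a vertex can be removed by deleting the same amount of weight from the edges through it. Hence $\max_X g=\nu^*(H)$.
An optimal fractional matching $x^*$ attains this maximum and satisfies $\norm{x^*}^2\leq\sum_h x_h^*\leq n$.
By Lemma~\ref{l:EG} with $T:=\lceil 2d/\eps\rceil$, the number $g(\bar x)$ is within $\eps n/2$ of $\nu^*(H)$.

Each evaluation of $\Phi$ passes information along one edge of the incidence graph.
Therefore $g_w(\bar x)$ is determined by a ball of radius $O(T)$ around $w$, and can be computed with $d^{O(T)}$ queries.
By Chebyshev's inequality, $O(d^2/\eps^2)$ uniformly random vertices suffice to estimate $g(\bar x)$ to within $\eps n/2$ with probability $2/3$.

For $D_d$, apply this to the hypergraph of closed neighbourhoods. Its edge sizes and degrees are at most $d+1$, and its fractional covers are the fractional dominating functions.

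\paragraph{Proof of $(ii)$}
For $p=1$, take $B:=A$, $c:=0$, $d:=6$, and $X=Y:=[-1,1]^n$. Then $g(x)=-\norm{Ax-b}_1$, and we argue as above.

For $p=2$, the function $f(\xi):=\norm{A\xi-b}^2$ is convex with $72$-Lipschitz gradient.
By~\cite[Thm.~4.4]{BT09}, the $T$-th iterate $\xi_T$ of the accelerated projected gradient method on $[-1,1]^n$, started at $0$ with step $1/72$, satisfies
$f(\xi_T)-\min f\leq 144\,n/(T+1)^2$.
One iteration consists of a multiplication by $A$, a multiplication by $A^\top$, and coordinatewise operations.
Take $T=O(\eps^{-1/2})$ and sample the bounded terms $(A\xi_T-b)_i^2$.
\end{proof}

\section{Layered signed systems}\label{s:Layered}

Fix an even integer $K\geq 2$, an integer $N\geq 1$, and $\theta\in\{+1,-1\}$. Set
\[
\sigma(1)=\sigma(2):=+1,\qquad \sigma(3):=-1.
\]

\subsection{The construction}
Let $V_0,\dots,V_K$ be disjoint sets, each consisting of $N$ \emph{nodes}.
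Nodes in $V_1\cup\dots\cup V_{K-1}$ are called \emph{interior}.
For $j\in[K]$, \emph{gap $j$} is the pair of layers $V_{j-1},V_j$.
Every node in these two layers has three numbered \emph{ports} in gap $j$.
Thus an interior node has six ports, and every other node has three.

\begin{definition}[The law $\Prob_\theta$]\label{d:Law}
Choose the following objects uniformly and independently:
\begin{enumerate}[$(a)$]
\item for each gap $j$ and each \emph{colour} $c\in\{1,2,3\}$, a bijection $\pi_{j,c}\colon V_{j-1}\to V_j$;
\item for each gap and each node in it, a bijection from the three ports of the node in that gap to the three colours;
\item for each interior node $u$, a sign $s_u\in\{+1,-1\}$.
\end{enumerate}
Set $s_u:=-1$ for $u\in V_0$, and $s_u:=\theta$ for $u\in V_K$.
Whenever $v=\pi_{j,c}(u)$, join the ports of $u$ and $v$ which have colour $c$ in gap $j$ by an edge $e$. This edge has colour $c$ and \emph{label}
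\begin{equation}\label{eq:Label}
a_e:=(-1)^j\,\sigma(c)\,s_us_v .
\end{equation}
The \emph{system} is the resulting multigraph together with its port numbers and labels.
A \emph{probe} of a port returns the port at the other end of its edge, including the name of that node, and the label of the edge.
It returns neither colours nor the signs $s_u$.
\end{definition}

\subsection{Solutions and certificates}
We regard nodes in even layers as \emph{rows}, and nodes in odd layers as \emph{columns}. All columns are interior.
For a row $u$ and a column $v$, let $A_{uv}$ be the sum of the labels of the edges between them.
Put $b_u:=1$ for $u\in V_0\cup V_K$, and $b_u:=0$ for all other rows.

\begin{lemma}\label{l:Sums}
For every node $u$, the sum over the edges at $u$ satisfies
\begin{equation}\label{eq:Sums}
\sum_{e=uv}a_es_v=\begin{cases}1&\text{if }u\in V_0,\\ 0&\text{if $u$ is interior},\\ \theta&\text{if }u\in V_K.\end{cases}
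\end{equation}
Consequently:
\begin{enumerate}[$(i)$]
\item if $\theta=+1$, then the restriction of $s$ to the columns solves $A\xi=b$;
\item if $\theta=-1$, then $\norm{A\xi-b}_1\geq 2N$ and $\norm{A\xi-b}^2\geq 4N/K$ for every real vector $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sigma(1)+\sigma(2)+\sigma(3)=1$, the three edges at $u$ in gap $j$ contribute $(-1)^js_u$.
This gives~\eqref{eq:Sums} and $(i)$.

Let $\theta=-1$, and let $y$ be the restriction of $s$ to the rows.
Then $A^\top y=0$ by~\eqref{eq:Sums}, and $\ip{y}{b}=-2N$. Thus $\ip{y}{A\xi-b}=2N$ for every $\xi$.
Now $(ii)$ follows from $\norm{y}_\infty=1$ and $\norm{y}^2=(K/2+1)N\leq KN$.
\end{proof}

\section{Indistinguishability}\label{s:Indist}

This section is devoted to the following estimate.

\begin{theorem}\label{t:Indist}
For every randomized adaptive algorithm making at most $q$ probes,
\[
\big|\Prob_{+1}(\text{accept})-\Prob_{-1}(\text{accept})\big|\leq q^2\Big(2^{-K}+\frac5N\Big).
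\]
\end{theorem}

By conditioning on its random bits, we may assume that the algorithm is deterministic.
We may assume that the right-hand side is less than $1$, so that $q\leq q^2<N/5$.
Finally, we may assume that the algorithm makes exactly $q$ probes, and never probes a port of an edge it has already seen.
These conventions are in force for the rest of the section.

\subsection{Transcripts and explanations}
A \emph{transcript} $\tau$ is a sequence of probes and answers which the algorithm can produce for at least one value of $\theta$.
It exhibits a set $F$ of $q$ edges, with their ports and labels. Let $V(F)$ be the set of their endpoints.

\begin{definition}[Explanation]
A colouring $\chi\colon F\to\{1,2,3\}$ is \emph{proper} if any two edges of the same gap which share a node have different colours.
A \emph{$\theta$-explanation} of $\tau$ is a pair $(\chi,s)$, where $\chi$ is proper and $s\colon V(F)\to\{+1,-1\}$, such that
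\begin{itemize}
\item $s=-1$ on $V(F)\cap V_0$, and $s=\theta$ on $V(F)\cap V_K$;
\item $a_e=(-1)^j\sigma(\chi(e))\,s_us_v$ for every edge $e=uv$ of $F$ in gap $j$.
\end{itemize}
We denote the set of $\theta$-explanations by $\Ex_\theta(\tau)$.
\end{definition}

All explanations are almost equally likely.

\begin{lemma}\label{l:Weights}
For every transcript $\tau$ there is a number $\kappa(\tau)>0$, independent of $\theta$, such that
\[
\Big(1-\frac{q^2}{N}\Big)\Prob_\theta(\tau)\leq\kappa(\tau)\,|\Ex_\theta(\tau)|\leq\Prob_\theta(\tau).
\]
\end{lemma}

\begin{proof}
The algorithm produces $\tau$ if and only if the system contains the edges of $F$ with the given ports and labels.
We partition this event according to the true colours on $F$ and the true signs on $V(F)$. The parts are indexed by $\Ex_\theta(\tau)$.
The probability of the part indexed by $(\chi,s)$ is a product of three factors, one for each item of Definition~\ref{d:Law}.

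Item $(b)$ contributes $(3-m)!/3!$ for each node and gap with $m$ exhibited ports.
Item $(c)$ contributes $1/2$ for each interior node of $V(F)$.
These factors depend only on $\tau$. Let $\kappa(\tau)$ be their product divided by $N^q$.

Suppose that $m_{j,c}$ edges of $F$ in gap $j$ have colour $c$. They form a matching, since $\chi$ is proper. Hence item $(a)$ contributes the reciprocal of
\[
\prod_{j,c}N(N-1)\cdots(N-m_{j,c}+1).
\]
As $\sum m_{j,c}=q$, this product is at most $N^q$ and at least $(N-q)^q\geq N^q(1-q^2/N)$.
\end{proof}

\subsection{Reversing the last layer}

\begin{definition}[Linked explanations]\label{d:Linked}
Given a proper colouring $\chi$, let $\sim$ be the smallest equivalence relation on $V(F)$ such that
\begin{enumerate}[$(a)$]
\item $u\sim v$ whenever $uv$ is an edge of colour $1$;
\item $v\sim v'$ whenever $uv$ and $uv'$ are edges of the same gap with colours $2$ and $3$.
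\end{enumerate}
An explanation is \emph{linked} if some node of $V_0$ is equivalent to some node of $V_K$, and \emph{unlinked} otherwise.
\end{definition}

Note that $\sim$ depends on $\chi$ only through the set of edges of colour $1$.

\begin{lemma}\label{l:Reverse}
The sets $\Ex_{+1}(\tau)$ and $\Ex_{-1}(\tau)$ contain the same number of unlinked explanations.
\end{lemma}

\begin{proof}
Let $(\chi,s)\in\Ex_\theta(\tau)$ be unlinked.
Put $r_u:=-1$ if $u$ is equivalent to a node of $V_K$, and $r_u:=+1$ otherwise.
Then $r=+1$ on $V(F)\cap V_0$, and $r=-1$ on $V(F)\cap V_K$.
An edge $uv$ with $r_ur_v=-1$ does not have colour $1$, by Definition~\ref{d:Linked}$(a)$.
Let $\chi'$ be obtained from $\chi$ by exchanging the colours $2$ and $3$ on all such edges, and let $s'_u:=r_us_u$.

If $uv$ and $uv'$ lie in the same gap and have colours $2$ and $3$, then $r_v=r_{v'}$ by Definition~\ref{d:Linked}$(b)$.
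So either both edges are recoloured or neither is. Hence $\chi'$ is proper.
For every edge $e=uv$ we have $\sigma(\chi'(e))=r_ur_v\,\sigma(\chi(e))$, and therefore
\[
\sigma(\chi'(e))\,s'_us'_v=\sigma(\chi(e))\,s_us_v .
\]
It follows that $(\chi',s')\in\Ex_{-\theta}(\tau)$.
The edges of colour $1$ are unchanged, and so are $\sim$ and $r$.
Thus $(\chi',s')$ is unlinked, and the same operation takes it back to $(\chi,s)$.
\end{proof}

\subsection{Linked explanations are rare}

\begin{lemma}\label{l:Rare}
If $F$ is a forest, then at most $q^2\,2^{-K}\,|\Ex_\theta(\tau)|$ elements of $\Ex_\theta(\tau)$ are linked.
\end{lemma}

\begin{proof}
There are at most $q^2$ pairs $u\in V(F)\cap V_0$, $v\in V(F)\cap V_K$. Fix one of them.
Also fix a function $s$ which occurs in some $\theta$-explanation, and choose $\chi$ uniformly among the colourings with $(\chi,s)\in\Ex_\theta(\tau)$.
It suffices to show that $u\sim v$ with probability at most $2^{-K}$.
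We may assume that $u$ and $v$ are joined by a path $P$ in $F$, since otherwise they are never equivalent.

For distinct colours $c,c'$, a \emph{$cc'$-chain} is a connected component of the graph formed by the edges of $F$ in a single gap which have colour $c$ or $c'$.
Each chain is a path. Since $F$ is a forest, the edges which a chain shares with $P$ are consecutive on $P$.

\paragraph{Step 1: the law of $\chi$}
The function $s$ and the labels determine $\sigma(\chi(e))$ for every $e$.
Hence they determine the edges of colour $3$, and thus the $12$-chains.
Each $12$-chain may be coloured alternately in two ways. Every combination of these choices gives an explanation, because $\sigma(1)=\sigma(2)$.
So $\chi$ is obtained by tossing an independent fair coin for each $12$-chain.
In particular, the restrictions of $\chi$ to different gaps are independent.

\paragraph{Step 2: a parity condition}
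For $j\in[K]$, let $\Omega_j$ be the event that every $23$-chain in gap $j$ shares an even number of edges with $P$.
We claim that $u\sim v$ implies $\Omega_j$ for all $j$.

Indeed, if $u\sim v$, there is a walk from $u$ to $v$ composed of single edges of colour $1$ and of pairs of edges as in Definition~\ref{d:Linked}$(b)$.
The two edges of such a pair lie in the same $23$-chain. So the walk makes an even number of steps in each $23$-chain.
In a forest, the edges which this walk traverses an odd number of times are exactly those of $P$. The claim follows.

\paragraph{Step 3: each $\Omega_j$ has probability at most $1/2$}
Traverse $P$ from $u$ to $v$. Let $e_1$ be its first edge in gap $j$.
Let $e_2$ be the next edge of $P$, provided that there is one and that it also lies in gap $j$. Otherwise $e_2$ is undefined.
There are three cases, and $s$ determines which of them occurs.

\begin{enumerate}[$(a)$]
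\item \emph{The edge $e_1$ has colour $3$.}
On $\Omega_j$, the $23$-chain through $e_1$ shares a second edge with $P$.
Hence $e_2$ is defined and has colour $2$. By Step~1, this has probability at most $1/2$.

\item \emph{The edge $e_1$ does not have colour $3$, and $e_2$ is undefined or does not have colour $3$.}
If $e_1$ has colour $2$, then $e_2$ is undefined or has colour $1$, so the $23$-chain through $e_1$ shares exactly one edge with $P$.
Thus $\Omega_j$ forces $e_1$ to have colour $1$. This has probability $1/2$.

\item \emph{The edge $e_1$ does not have colour $3$, and $e_2$ has colour $3$.}
The path $P$ has an odd number of edges in gap $j$, because it runs from $V_0$ to $V_K$.
On $\Omega_j$ an even number of them have colour $2$ or $3$, so an odd number have colour $1$.
The $12$-chain through $e_1$ shares only $e_1$ with $P$. Reversing its coin therefore changes the parity of the number of edges of colour $1$ on $P$ in gap $j$.
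Hence that number is odd with probability $1/2$.
\end{enumerate}

\paragraph{Conclusion}
The event $\Omega_j$ depends only on the colours in gap $j$. By Steps~1 and~3, all $K$ events occur together with probability at most $2^{-K}$. Step~2 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Indist}]
We first bound the probability that $F$ is not a forest.
Condition on the objects $(b)$ and $(c)$ in Definition~\ref{d:Law}, and on the answers before a given probe.
The node returned by that probe is uniform among the nodes of the relevant layer whose edge of the relevant gap and colour has not been seen.
There are at least $N-q$ such nodes, and at most $2q$ nodes lie on edges seen so far.
If no probe returns one of the latter, then $F$ is a forest. Thus
\[
\Prob_\theta(F\text{ is not a forest})\leq\frac{2q^2}{N-q}\leq\frac{4q^2}{N}.
\]

Now let $\tau$ be a transcript for which $F$ is a forest.
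Lemmas~\ref{l:Reverse} and~\ref{l:Rare} give $|\Ex_{+1}(\tau)|\geq(1-q^22^{-K})\,|\Ex_{-1}(\tau)|$. By Lemma~\ref{l:Weights},
\[
\Prob_{+1}(\tau)\geq\big(1-q^22^{-K}\big)\Big(1-\frac{q^2}{N}\Big)\Prob_{-1}(\tau).
\]
The total variation distance between the two laws of the transcript is therefore
\[
\sum_\tau\big(\Prob_{-1}(\tau)-\Prob_{+1}(\tau)\big)_+\leq\frac{4q^2}{N}+q^22^{-K}+\frac{q^2}{N}.\qedhere
\]
\end{proof}

\begin{remark}[Relation to earlier techniques]
The reduction to forests is standard in property testing; see~\cite{GR02}.
An input with $\Theta(1/\eps)$ layers, analysed through hidden labels on a tree, is also used in~\cite{BRR23}.
There the layers are concealed by additional vertices of large degree. Here the layers are public, and only colours and signs are concealed.
The colour exchanges are Kempe changes, familiar from cluster dynamics for colourings~\cite{WSK89}.
Bounding the transmission of a sign by a connection probability is a standard device for broadcasting on trees; see~\cite{EKPS00}.
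\end{remark}

\section{Lower bounds}\label{s:Lower}

It remains to encode the systems of \S\ref{s:Layered} as hypergraphs and graphs.
The rings and the three-copy padding below are of the kind used in reductions to three-dimensional matching; see~\cite{GJ79,DF86}.
We need them to preserve a gap for \emph{fractional} solutions, and we check this with an explicit certificate.

\subsection{Hypergraphs}

\begin{proposition}\label{p:Hyper}
Every system determines a $3$-uniform hypergraph $H$ of maximum degree $3$ such that:
\begin{enumerate}[$(i)$]
\item the names of its vertices and edges depend only on $K$ and $N$, and it has $n_H\leq 266\,KN$ vertices;
\item the edges through a given vertex, or the vertices of a given edge, can be found with at most $6$ probes;
\item if $\theta=+1$, then $H$ has a perfect matching, so that $\nu^*(H)=n_H/3$;
\item if $\theta=-1$, then $\nu^*(H)\leq n_H/3-N/4$.
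\end{enumerate}
\end{proposition}

\begin{proof}
Call a function $z$ on the vertices of a hypergraph a \emph{certificate of weight $W$} if $|z|\leq 4$, the sum of $z$ over each edge is $0$, and the sum of $z$ over all vertices is $W$.

\paragraph{Step 1: a hypergraph with edges of size $2$ and $3$}
For a column $v$, index its ports by $i\in\mathbb Z/6\mathbb Z$. Introduce vertices $\alpha_{v,i},\beta_{v,i}$ and a ring of twelve edges
\[
t^{+}_{v,i}:=\{\alpha_{v,i},\beta_{v,i}\},\qquad t^{-}_{v,i}:=\{\beta_{v,i},\alpha_{v,i+1}\}.
\]
For a row $u$ with $d_u$ ports, set $c_u:=(d_u+b_u)/2$. Thus $(d_u,c_u)$ is $(6,3)$ or $(3,2)$.
Introduce a vertex $\lambda_{u,k}$ for each port $k$ of $u$, vertices $\rho_{u,1},\dots,\rho_{u,c_u}$, and all edges $\{\lambda_{u,k},\rho_{u,l}\}$.
Finally, for each edge $e$ of the system, joining port $k$ of a row $u$ to port $i$ of a column $v$, insert $\lambda_{u,k}$ into $t^{+}_{v,i}$ if $a_e=-1$, and into $t^{-}_{v,i}$ if $a_e=+1$.
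Call the result $H_1$.

Let $\theta=+1$. In the ring of $v$, select all edges $t^+_{v,i}$ if $s_v=+1$, and all edges $t^-_{v,i}$ if $s_v=-1$.
This covers each ring vertex once. It leaves $\lambda_{u,k}$ uncovered exactly when the edge $e=uv$ at that port has $a_es_v=+1$.
By~\eqref{eq:Sums}, this happens for $c_u$ ports of $u$.
Matching those vertices to the $\rho_{u,l}$ gives a perfect matching of $H_1$.

Let $\theta=-1$. Put $z(\lambda_{u,k}):=s_u$ and $z(\rho_{u,l}):=-s_u$.
For a column $v$, let $u_i$ and $a_i$ be the row and the label at its $i$-th port, and put
\[
z(\alpha_{v,0}):=0,\qquad z(\alpha_{v,i+1}):=z(\alpha_{v,i})-a_is_{u_i},\qquad z(\beta_{v,i}):=-z(\alpha_{v,i})-\tfrac12(1-a_i)s_{u_i}.
\]
The recursion closes up, since $\sum_ia_is_{u_i}=0$ by~\eqref{eq:Sums}.
It is a closed walk with six steps $\pm1$, so $|z(\alpha_{v,i})|\leq 3$ and $|z(\beta_{v,i})|\leq 4$.
The sums of $z$ over $t^+_{v,i}$ and $t^-_{v,i}$ are
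\[
z(\alpha_{v,i})+z(\beta_{v,i})+\tfrac12(1-a_i)s_{u_i}=0,\qquad z(\beta_{v,i})+z(\alpha_{v,i+1})+\tfrac12(1+a_i)s_{u_i}=0,
\]
and the sums over the edges $\{\lambda_{u,k},\rho_{u,l}\}$ vanish too.
The twelve ring vertices of $v$ have total weight $-\frac12\sum_i(1-a_i)s_{u_i}=-\frac12\sum_is_{u_i}$. Hence the total weight of $z$ is
\[
\sum_{\text{rows }u}\Big(d_u-c_u-\frac{d_u}{2}\Big)s_u=-\frac12\sum_{\text{rows }u}b_us_u=N .
\]
So $H_1$ has a certificate of weight $N$.

\paragraph{Step 2: reducing the degrees}
Let $w$ be one of the vertices $\lambda_{u,k}$ or $\rho_{u,l}$, and let $h_1,\dots,h_m$ be the edges through it.
We list them in a fixed order, with the ring edge first if there is one.
Replace $w$ by a path $w_1,w_1',w_2,\dots,w_{m-1}',w_m$ of two-element edges, and replace $w$ by $w_i$ in $h_i$.
Doing this for all such $w$ gives a hypergraph $H_2$ of maximum degree $3$.

Deleting any one $w_i$ from the path leaves two paths, each with an even number of vertices. So perfect matchings of $H_1$ extend to $H_2$.
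A certificate extends, with the same weight, by $z(w_i):=z(w)$ and $z(w_i'):=-z(w)$.

\paragraph{Step 3: making the hypergraph uniform}
Take three disjoint copies of $H_2$.
For each two-element edge $h$ of $H_2$, add a new vertex to each of the three copies of $h$, and add one further edge consisting of these three new vertices.
The resulting hypergraph $H$ is $3$-uniform and has maximum degree $3$.

Given a perfect matching of $H_2$, use it in all three copies, and add the further edge for each unused $h$. This proves $(iii)$.
Given a certificate of weight $N$ on $H_2$, use it in all three copies and put $z:=0$ on the new vertices.
For every fractional matching $x$ of $H$ we then have
\[
3N=\sum_wz(w)\Big(1-\sum_{h\ni w}x_h\Big)\leq 4\sum_w\Big(1-\sum_{h\ni w}x_h\Big)=4\Big(n_H-3\sum_hx_h\Big).
\]
This proves $(iv)$.

\paragraph{Step 4: size and locality}
Exactly one of $t^+_{v,i}$ and $t^-_{v,i}$ has two elements. We name its new vertices and its further edge after the port $(v,i)$.
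Then no name depends on the system.
Including the vertices added in Step~3, one copy has $12+6=18$ vertices per column, $75+84=159$ per interior row, and $25+26=51$ per row in $V_0\cup V_K$. Therefore
\[
n_H=3N\Big(18\cdot\frac K2+159\Big(\frac K2-1\Big)+2\cdot 51\Big)\leq 266\,KN,
\]
which is $(i)$.
Each vertex or edge of $H$ was introduced for a single node, and its incidences are determined by probing the ports of that node. This is $(ii)$.
\end{proof}

\subsection{Graphs}
We use a standard way of splitting a vertex.

\begin{lemma}\label{l:Split}
Let $G'$ arise from a graph $G$ by replacing a vertex $v$ with a path $v_1,v_2,v_3,v_4$, and joining each former neighbour of $v$ to exactly one of $v_1$ and $v_4$.
Then $\gamma^*(G')=\gamma^*(G)+1$.
\end{lemma}

\begin{proof}
For a weight function $g$, let $S_1$ and $S_4$ be the total weights of the former neighbours joined to $v_1$ and to $v_4$.

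Let $g$ be optimal on $G$, and put $t:=g(v)$. Then $t\leq 1$ and $t+S_1+S_4\geq 1$.
Give weight $t$ to each of $v_1$ and $v_4$, weight $\min\{1-t,S_1\}$ to $v_3$, and weight $(1-t-S_1)_+$ to $v_2$.
The last two weights add up to $1-t$. The new function is dominating on $G'$, and its total weight is larger by $1$.

Conversely, let $g$ be dominating on $G'$, and put $t:=\sum_{i=1}^4g(v_i)-1$.
The constraints at $v_2$ and $v_3$ give $t\geq\max\{g(v_1),g(v_4)\}$.
Adding the constraints at $v_1$ and $v_4$ gives $t+S_1+S_4\geq 1$.
So assigning weight $t$ to $v$ gives a dominating function on $G$, whose total weight is smaller by $1$.
\end{proof}

\begin{proposition}\label{p:Graph}
Let $H$ be as in Proposition~\ref{p:Hyper}. There is a graph $G$ of maximum degree $3$ with
\[
\gamma^*(G)=2n_H+\nu^*(H).
\]
Its vertex set depends only on $K$ and $N$ and has size at most $7n_H$. A query to $G$ can be answered with $O(1)$ probes.
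\end{proposition}

\begin{proof}
Let $G_0$ be the incidence graph of $H$, with a path $w,w',w''$ attached to each vertex $w$ of $H$.
A fractional cover of $H$ becomes a dominating function on $G_0$ once each $w'$ receives weight $1$.
Conversely, a dominating function on $G_0$ gives weight at least $1$ to each pair $\{w',w''\}$.
Discard these weights, and move the weight of each $h\in E(H)$ to one of its three vertices. This leaves a fractional cover of $H$.
By duality, $\gamma^*(G_0)=n_H+\nu^*(H)$.

The vertices $w$ have degree at most $4$ in $G_0$, and all other vertices have degree at most $3$.
Apply Lemma~\ref{l:Split} to every $w$. Join its first two neighbours, in the order of their names, to one end of the new path, and the others to the other end.
This gives $G$.
It has $6n_H+|E(H)|\leq 7n_H$ vertices, and the remaining assertions follow from Proposition~\ref{p:Hyper}$(i)$ and~$(ii)$.
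\end{proof}

\subsection{Proof of the main theorems}
Theorems~\ref{t:IntroM}, \ref{t:IntroD}, and~\ref{t:IntroR} follow from Proposition~\ref{p:Upper}, the bound $Q_P\leq n$, and the next result.

\begin{theorem}\label{t:Lower}
There are absolute constants $c,n_0>0$ such that, for all $n\geq n_0$ and $0<\eps\leq c$,
\[
Q_P(n,\eps)\geq\min\{n,2^{1/\eps}\}^{c}\quad\text{for }P\in\{M_3,D_3,R_1\},\qquad Q_{R_2}(n,\eps)\geq\min\{n,2^{1/\sqrt\eps}\}^{c}.
\]
The bound for $M_3$ holds on $3$-uniform inputs.
\end{theorem}

\begin{proof}
Put $\eta:=\sqrt\eps$ for $R_2$, and $\eta:=\eps$ for the other problems.
Let $K$ be the largest even integer not exceeding $\min\{10^{-5}/\eta,\ \frac12\log_2n\}$, and let $N:=\lfloor n/(2000K)\rfloor$.
If $n_0$ is large and $c$ is small, then $K$ exceeds any prescribed constant, and
\[
N\geq\frac{n}{4000K}\geq\sqrt n\geq 2^K .
\]

Draw a system from $\Prob_\theta$. As input, take the hypergraph of Proposition~\ref{p:Hyper}, the graph of Proposition~\ref{p:Graph}, or the pair $(A,b)$ of \S\ref{s:Layered}.
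Each has size at most $7\cdot266\,KN\leq n$.
Pad it to size exactly $n$ with isolated vertices, or with zero rows, zero columns, and zero entries of $b$.
Padding changes the value by an amount which depends only on $n$, $K$, and $N$.

By Propositions~\ref{p:Hyper} and~\ref{p:Graph} and Lemma~\ref{l:Sums}, the value is the same for all systems with $\theta=+1$.
For every system with $\theta=-1$, it differs from this number by at least
\[
\frac N4\geq\frac{n}{16000K}>2\eps n\quad\text{for }M_3,\ D_3,\ R_1,\qquad \frac{4N}{K}\geq\frac{n}{1000K^2}>2\eps n\quad\text{for }R_2 .
\]
An estimator with error $\eps n$ therefore determines $\theta$ with probability at least $2/3$.
If it makes $Q$ queries, it can be simulated with $q\leq C_0Q$ probes, where $C_0$ is an absolute constant.
Theorem~\ref{t:Indist} now gives
\[
\frac13\leq q^2\Big(2^{-K}+\frac5N\Big)\leq 6\,q^2\,2^{-K}.
\]
Hence $Q\geq 2^{K/2}/(5C_0)\geq 2^{K/4}$, since $K$ is large.
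As $K$ is at least a constant multiple of $\min\{1/\eta,\log_2n\}$, the theorem follows.
\end{proof}

\begin{remark}[Local computation of solutions]
Suppose that an algorithm reports, on request, the coordinates of a fractional matching of size at least $\nu^*(H)-\eps n$.
Sampling the quantity $\sum_{h\ni w}x_h/|h|$ at $O(\eps^{-2})$ random vertices $w$ then estimates $\nu^*(H)$ to within $2\eps n$.
By Theorem~\ref{t:Lower}, for small $\eps$ and $n\geq 2^{1/\eps}$, such an algorithm needs $2^{\Omega(1/\eps)}$ queries per coordinate in the worst case.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKP19} A.~Andoni, R.~Krauthgamer, and Y.~Pogrow. On solving linear systems in sublinear time. \emph{ITCS}, 2019.

\bibitem{BT09} A.~Beck and M.~Teboulle. A fast iterative shrinkage-thresholding algorithm for linear inverse problems. \emph{SIAM J. Imaging Sci.} 2 (2009), 183--202.

\bibitem{BRR23} S.~Behnezhad, M.~Roghani, and A.~Rubinstein. Local computation algorithms for maximum matching: new lower bounds. \emph{FOCS}, 2023. arXiv:2311.09359.

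\bibitem{CR26} E.~Cohen and M.~Roghani. Optimal LCA and sublinear estimation for bipartite matching in $\Delta^{O(1/\eps)}$ queries. arXiv:2611.06024, 2026.

\bibitem{CKSV18} D.~Cohen-Steiner, W.~Kong, C.~Sohler, and G.~Valiant. Approximating the spectrum of a graph. \emph{KDD}, 2018.

\bibitem{DF86} M.~E. Dyer and A.~M. Frieze. Planar 3DM is NP-complete. \emph{J. Algorithms} 7 (1986), 174--184.

\bibitem{EKPS00} W.~Evans, C.~Kenyon, Y.~Peres, and L.~J. Schulman. Broadcasting on trees and the Ising model. \emph{Ann. Appl. Probab.} 10 (2000), 410--433.

\bibitem{GJ79} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem{GR02} O.~Goldreich and D.~Ron. Property testing in bounded degree graphs. \emph{Algorithmica} 32 (2002), 302--343.

\bibitem{JMSS23} Y.~Jin, C.~Musco, A.~Sidford, and A.~V. Singh. Moments, random walks, and limits for spectrum approximation. \emph{COLT}, 2023.

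\bibitem{Kor76} G.~M. Korpelevich. The extragradient method for finding saddle points and other problems. \emph{Ekonomika i Mat. Metody} 12 (1976), 747--756.

\bibitem{KMW06} F.~Kuhn, T.~Moscibroda, and R.~Wattenhofer. The price of being near-sighted. \emph{SODA}, 2006.

\bibitem{LLY26} R.-H. Li, M.~Liao, and Y.~Yang. Classical and quantum spectral density estimation under local graph access. arXiv:2608.22769, 2026.

\bibitem{MS24} A.~Montanaro and C.~Shao. Quantum and classical query complexities of functions of matrices. \emph{STOC}, 2024.

\bibitem{Nem04} A.~Nemirovski. Prox-method with rate of convergence $O(1/t)$ for variational inequalities with Lipschitz continuous monotone operators and smooth convex-concave saddle point problems. \emph{SIAM J. Optim.} 15 (2004), 229--251.

\bibitem{NO08} H.~N. Nguyen and K.~Onak. Constant-time approximation algorithms via local improvements. \emph{FOCS}, 2008.

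\bibitem{Sub39} Open Problems in Sublinear Algorithms, Problem 39. \url{https://sublinear.info/index.php?title=Open_Problems:39}.

\bibitem{PR07} M.~Parnas and D.~Ron. Approximating the minimum vertex cover in sublinear time and a connection to distributed algorithms. \emph{Theoret. Comput. Sci.} 381 (2007), 183--196.

\bibitem{PWYY26} P.~Peng, Y.~Wang, J.~Q. Yang, and Y.~Yang. An exponential lower bound for spectral density estimation on unweighted graphs. arXiv:2606.28188, 2026.

\bibitem{WSK89} J.-S. Wang, R.~H. Swendsen, and R.~Koteck\'y. Antiferromagnetic Potts models. \emph{Phys. Rev. Lett.} 63 (1989), 109--112.

\bibitem{Yos11} Y.~Yoshida. Optimal constant-time approximation algorithms and (unconditional) inapproximability results for every bounded-degree CSP. \emph{STOC}, 2011.

\bibitem{YYI09} Y.~Yoshida, M.~Yamamoto, and H.~Ito. An improved constant-time approximation algorithm for maximum matchings. \emph{STOC}, 2009.

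\end{thebibliography}

\end{document}
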